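# Plaquette Spin Gap at Equal Exchange Couplings on the CaV₄O₉ Lattice

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** We prove that the plaquette spin gap proposed by Katoh and Imada exists at equal nearest-neighbor couplings, $J'=J$, in two extensions of their model. For spins with $N$ states and singlet-projector exchange, with $N$ large, the ground state is unique, the spin gap is $J[1+o(1)]$, and the lowest singlet lies at $(4J/N)[1+o(1)]$. The dimer phase takes over at $J'/J=1+1/N+O(N^{-3/2})$. For the $S=1/2$ Heisenberg model, we find a region of second-neighbor couplings in which the plaquette gap persists for $J'<8J/5$.

Katoh and Imada [1] studied the $S=1/2$ Heisenberg antiferromagnet on the 1/5-depleted square lattice of CaV₄O₉. This lattice consists of four-site plaquettes with exchange $J$, joined by bonds with exchange $J'$, which we call links. From quantum Monte Carlo data and second-order perturbation theory they concluded that a spin gap remains at $J'=J$, and that it comes from plaquette singlets and not from dimers. They also suggested that frustration enlarges the gap, and that the mechanism applies to other lattices of sparsely connected plaquettes.

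Larger simulations later found Néel order at $J'=J$ [2], with the plaquette phase ending at $J'/J=0.939\pm0.001$ [3]. Perturbative and series calculations indicate that frustration restores the gap [4,5], and Sachdev and Read [6] classified the singlet phases by a phenomenological height model. Rigorous stability theorems [7,8] give a gap when $J'/J$ is very small or very large. Bose and Ghosh [9] found an exact plaquette ground state for a model with additional exchange and weakened links. At large $N$, dimerization and a gap have been proved for chains [10,11], and exponential decay of spin correlations in higher dimensions [12]. To our knowledge, no proof of the plaquette gap on this lattice reaches $J'=J$.

In this paper we reach that point in two ways: by increasing the number of spin states, and by adding second-neighbor exchange at $S=1/2$. Neither result covers the unfrustrated $S=1/2$ model at $J'=J$, where the simulations show no gap.

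We first put a spin $S$ on each site, write $N=2S+1$, and consider

$$
\mathcal H=-\sum_e J_eP_e , \tag{1}
$$

where $P_e$ projects on the singlet of the two spins of the bond $e$. For $S=1/2$ we have $P_{ab}=\frac14-\mathbf S_a\cdot\mathbf S_b$, so eq. (1) is the Heisenberg model. On a bipartite lattice it is the SU($N$) antiferromagnet of Read and Sachdev [13], whose $1/N$ expansion predicts that resonating squares are favored.

Let $G$ be a finite bipartite graph whose 4-cycles, the plaquettes, are disjoint and cover all sites. There are $n$ plaquettes, and their edges have coupling $J$. The other edges of $G$ are links, with couplings $J'_e\ge0$. We allow further bonds, possibly frustrating, between sites not adjacent in $G$, with couplings in $[0,J/2]$. Each site belongs to at most $z$ bonds, and $J_*$ is the largest coupling. The CaV₄O₉ tori of $L\times L$ plaquettes, with even $L\geq4$, have $z=3$, or $z=6$ with second neighbors. The spin gap $\Delta_{\rm s}$ is the lowest excitation energy with nonzero total spin.

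**Theorem 1.** *Let $0<\delta\le1$ and suppose that*

$$
\varepsilon:=320\,z\,(N\delta^2)^{-1/3}\le 1/16 . \tag{2}
$$

*Assume one of the following.*

- *(P) Every link has $J'_e\le J[1+(1-\delta)/N]$. Put $J_0=J$.*
- *(D) Every site has exactly one link, and all links have the same coupling $J'\ge J[1+(1+\delta)/N]$. Put $J_0=J'$.*

*Then the ground state is a unique singlet, the gap above it is at least $(1-\varepsilon)\delta J_0/N$, and*

$$
(1-\varepsilon)J_0\le\Delta_{\rm s}\le(1+z/N)J_* . \tag{3}
$$

*In case (P) with $\delta=1$, which includes $J'=J$, the $n$ lowest excited states are singlets with excitation energies between $(1-\varepsilon)4J/N$ and $(1+\varepsilon)4J/N$. All other excitation energies are at least $(1-\varepsilon)6J/N$.*

We use the exponential ansatz of Kirkwood and Thomas [14], in the form developed in ref. [15]. The known versions do not apply directly, because the links have norm $J$ while the gap is of order $J/N$. We overcome this by working in an overcomplete valence-bond space, with a norm that separates the two scales.

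Fix an orientation for every pair of sites, directing the edges of $G$ from one sublattice to the other, and let $|ab\rangle=N^{-1/2}\sum_m(-1)^{S-m}|m\rangle_a|{-m}\rangle_b$. A *configuration* $\sigma$ is a set of disjoint pairs of sites, at any distance, together with a value of $S^z$ for each unpaired site. It defines a product vector $|\sigma\rangle$. For $e=(a,b)$ the usual valence-bond rules hold.

1. If $e$ is a pair of $\sigma$, then $P_e|\sigma\rangle=|\sigma\rangle$.
2. If $e$ is not a pair and at least one end is paired, then $P_e|\sigma\rangle=\pm N^{-1}|\sigma'\rangle$. In $\sigma'$, $e$ is a pair and the former partners of $a$ and $b$ are paired with each other. If there is only one former partner, it takes the $S^z$ value of the unpaired end. The sign depends only on these sites and that value. It is $+$ when the four pairs involved are the edges of one plaquette.
3. If both ends are unpaired, $P_e|\sigma\rangle$ is a multiple of a configuration with two fewer unpaired sites.

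Let $V=\bigoplus_kV_k$ be the abstract vector space with the configurations as a basis, where $k$ counts unpaired sites. Define $\hat{\mathcal H}$ on $V$ by eq. (1) and rules 1 and 2, replacing rule 3 by zero.

Let $F_k$ be the span of the vectors $|\sigma\rangle$ with at most $k$ unpaired sites. These spaces are invariant under $\mathcal H$ and increase to the whole Hilbert space. The map $\sigma\mapsto|\sigma\rangle$ takes $V_k$ onto $F_k/F_{k-2}$ and intertwines $\hat{\mathcal H}$ with $\mathcal H$. Hence *the characteristic polynomial of $\mathcal H$ divides that of $\hat{\mathcal H}$*. Since $F_0$ consists of singlets, every level with nonzero spin is an eigenvalue of $\hat{\mathcal H}$ on some $V_k$ with $k\ge2$.

Call a plaquette *closed* if its sites are paired along two of its edges. Replace its two coverings $\sigma_1,\sigma_2$ by $(\sigma_1\pm\sigma_2)/2$, labeled $\pm$. We call the resulting basis vectors of $V$ *states*.

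Write $\hat{\mathcal H}=-U+W$, where $-U$ collects the terms of rule 1 and the action of the edges of closed plaquettes. Then $U=\sum_pU_p$ is diagonal. A closed plaquette has $U_p=2J(1\pm1/N)$. In any other plaquette, each site contributes half the coupling of the bond along which it is paired, or zero if there is no such bond.

The reference state $\Omega$ has every plaquette labeled $+$ in case (P), and every link paired in case (D). The *datum* of a state at $p$ is its label if $p$ is closed, and otherwise the list of partners or $S^z$ values of its four sites. The *support* of $s$ is the set of plaquettes whose datum differs from that of $\Omega$, and $|s|$ is its size. A site is *loose* if it is not paired along an edge of $G$. The number $\ell(s)$ of loose sites is even.

Put $\mathcal E_p=U_p(\Omega)-U_p(s)$ and $\mathcal E(s)=\sum_p\mathcal E_p$. Let $\ell_p$ and $k_p$ count the loose and unpaired sites of $p$. In case (P), a plaquette labeled $-$ has $\mathcal E_p=4J/N$, and one that is not closed has

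$$
\mathcal E_p\ge 2\delta J/N+(\ell_p+k_p)J/4 . \tag{4}
$$

In case (D), a plaquette of the support is of one of three kinds:

- It has loose sites, and $\mathcal E_p\ge(\ell_p+k_p)J'/4$.
- It has two paired links and one paired edge, and $\mathcal E_p=J'-J$.
- It is closed, and $\mathcal E_p\ge2J'-2J(1+1/N)$.

Each of these is at least $\delta J'/N$. Since $J_0\le J_*\le2J_0$, both cases give

$$
\mathcal E(s)\ge\frac{\delta J_*}{N}|s|,\qquad
\mathcal E(s)\ge\frac{J_0}{4}\,[\ell(s)+k(s)]\ge\frac{J_*}{8}\ell(s). \tag{5}
$$

If $s$ and $t$ have disjoint supports, let $st$ be the state with the data of $s$ and $t$ on their supports and those of $\Omega$ elsewhere. This pairing is consistent, because a pair that is created or broken relative to $\Omega$ has both ends in the support. If the supports overlap, put $st=0$. Then $V$ is a commutative algebra with unit $\Omega$. The quantities $\mathcal E$, $\ell$ and $k$ are additive, so the diagonal operator $\mathcal E$ is a derivation. We use the submultiplicative norm

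$$
\Big\|\sum_sv_ss\Big\|=\sum_s|v_s|\,w(s),\qquad w(s)=\lambda^{\ell(s)/2},\qquad\lambda=(\delta/N)^{1/3},
$$

and choose units with $J_*=1$ for the estimates.

Next we decompose $W$ into *moves*. A move $\tau$ is specified by a bond $e$ and by the data on the set $\Lambda$ of at most four plaquettes that contain the ends of $e$ and their partners. It acts as the $e$ term of $W$ on states with these data and annihilates all other states. It changes only the data on $\Lambda$, so it commutes with multiplication by any state whose support avoids $\Lambda$.

To apply a move, we expand the closed plaquettes at the ends of $e$ into coverings, use rule 2, and relabel at most two newly closed plaquettes. The resulting coefficients have total modulus at most $4/N$.

Call the move *slow* if neither end of $e$ is loose, and *fast* otherwise. A slow move creates at least two loose sites. If $e$ is not an edge of $G$, these are its ends. If $e$ is an edge, they are the former partners: were those adjacent, $e$ would be an edge of a closed plaquette, and that term belongs to $U$. A fast move removes at most four loose sites. Therefore

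$$
\|\tau s\|\le\frac4N\,w(s)\times
\begin{cases}\lambda&\text{(slow)},\\ \lambda^{-2}&\text{(fast)}.\end{cases} \tag{6}
$$

We seek an eigenvector $e^C$ with $C=\sum_{s\ne\Omega}c_ss\in V_0$, where the real coefficients satisfy, for every plaquette $p$,

$$
\sum_{s:\,p\in\operatorname{supp}s}\mathcal E(s)w(s)|c_s|\le\eta:=\frac{256z\lambda}{N}=\frac45\varepsilon\lambda^3 . \tag{7}
$$

Let $\rho$ be the maximum over $p$ of $\sum_{s:\,p\in\operatorname{supp}s}w(s)|c_s|$. Let $\rho'$ be the same maximum restricted to states with loose sites, and put $Q=(1+\rho)^4$. Equations (2), (5) and (7) give

$$
\rho\le4\varepsilon/5\le1/20,\qquad Q^2\le2,\qquad 4\rho'\le16\eta\le\lambda^3 . \tag{8}
$$

Let $C_\Lambda$ be the part of $C$ whose supports meet $\Lambda$. Then

$$
\Phi(C):=e^{-C}W(e^C)=\sum_\tau e^{-C_\Lambda}\,\tau(e^{C_\Lambda}). \tag{9}
$$

Here $e^{C_\Lambda}=\sum_{\mathcal A}c_{\mathcal A}s_{\mathcal A}$. The sum runs over families $\mathcal A$ of states with disjoint supports that each meet $\Lambda$; $s_{\mathcal A}$ is their product and $c_{\mathcal A}$ the product of their coefficients. In particular $\sum_{\mathcal A}|c_{\mathcal A}|w(s_{\mathcal A})\le Q$. We need bounds on

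$$
X_p=\sum_{\tau:\,p\in\Lambda}\sum_{\mathcal A}|c_{\mathcal A}|\,\|\tau s_{\mathcal A}\|,\qquad
Y_t=\sum_{\tau:\,\Lambda\cap\operatorname{supp}t\ne\emptyset}\sum_{\mathcal A}|c_{\mathcal A}|\,\|\tau(ts_{\mathcal A})\| .
$$

If $p\in\Lambda$, the bond of the move meets either a site of $p$ or the partner of such a site. This leaves at most $8z$ choices. Fix one, and inspect the plaquettes of $\Lambda$ one at a time, starting from $p$. Each is determined by the data already seen. At each plaquette not yet covered by $t$ or by a member of $\mathcal A$ already found, either no member covers it or exactly one does. These inspections determine $\tau$ and all of $\mathcal A$. The sum of $|c_{\mathcal A}|w(s_{\mathcal A})$ over contributing pairs $(\tau,\mathcal A)$ is thus at most $Q$. It is at most $4\rho'Q$ if some member of $\mathcal A$ must have a loose site.

In a fast move, an end of $e$ is loose either in a member of $\mathcal A$ or in $t$. In the second case we start the inspection at that site, which gives at most $z\ell(t)$ choices of bond. With eqs. (6) and (8) we obtain

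$$
X_p\le\frac{32zQ}{N}\Big(\lambda+\frac{4\rho'}{\lambda^{2}}\Big)\le\frac{Q\eta}{4},\qquad
Y_t\le w(t)\Big[\frac{Q\eta}{4}|t|+\frac{4zQ}{N\lambda^2}\ell(t)\Big]. \tag{10}
$$

Combining this with eq. (5) gives the main estimate,

$$
B_t:=Q\Big[Y_t+w(t)\!\!\sum_{p\in\operatorname{supp}t}\!\!X_p\Big]
\le w(t)\,\mathcal E(t)\Big[\frac{N\eta}{\delta}+\frac{64z}{N\lambda^2}\Big]
=\varepsilon\,w(t)\,\mathcal E(t). \tag{11}
$$

Consider a term of eq. (9) whose support contains $p$. Either $p\in\Lambda$, or $p$ lies in the support of a factor $t$ from one of the two exponentials. Writing $\Phi_s$ for the coefficient of $s$ in $\Phi(C)$, we get

$$
\sum_{s:\,p\in\operatorname{supp}s}w(s)|\Phi_s|
\le QX_p+\!\!\sum_{t:\,p\in\operatorname{supp}t}\!\!|c_t|B_t\le\frac\eta2+\varepsilon\eta\le\eta .
$$

The continuous map $c_s\mapsto-\Phi_s/\mathcal E(s)$ therefore preserves the compact convex set (7). By Brouwer's theorem it has a fixed point. Since $\mathcal E$ is a derivation, the fixed point satisfies $\hat{\mathcal H}e^C=Ee^C$, where

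$$
E=-U(\Omega)+\Phi_\Omega,\qquad|\Phi_\Omega|\le\sum_pQX_p\le\varepsilon\delta J_*n/N . \tag{12}
$$

The same estimate controls the rest of the spectrum. For any state $t\ne\Omega$,

$$
e^{-C}(\hat{\mathcal H}-E)(e^Ct)=\mathcal E(t)\,t+\!\!\sum_{\tau:\,\Lambda\cap\operatorname{supp}t\ne\emptyset}\!\!e^{-C_\Lambda}\big[\tau(te^{C_\Lambda})-t\,\tau(e^{C_\Lambda})\big],
$$

because the other moves commute with $t$. The last sum has norm at most $B_t$. The transformed operator annihilates $\Omega$ and preserves each $V_k$. Delete the row and column of $\Omega$ and apply Gershgorin's theorem to the weighted columns. Apart from one simple zero, every eigenvalue of $\hat{\mathcal H}-E$ on $V_k$ lies in a disc

$$
|\mu-\mathcal E(t)|\le\varepsilon\,\mathcal E(t),\qquad t\in V_k,\quad t\ne\Omega . \tag{13}
$$

We must still check that $E$ belongs to the physical spectrum. Multiply by $\theta\in[0,1]$ all couplings except those of the plaquette edges in case (P), or of the links in case (D). The hypotheses hold along this path. At $\theta=0$, $C=0$ is a fixed point, and the nonzero product vector $|\Omega\rangle$ has energy $E$.

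The number $E$ is the least real part of an eigenvalue of $\hat{\mathcal H}$, so it is continuous in $\theta$. The ground-state energy of $\mathcal H$ is also continuous. By eqs. (5) and (13), it either equals $E$ or exceeds $E$ by at least $(1-\varepsilon)\delta J_0/N$. Hence it equals $E$ for all $\theta$, and uniqueness and the gap follow. For $k\ge2$ we have $\ell\ge k$, so eq. (5) gives $\mathcal E\ge J_0$. This proves that the ground state $\psi$ is a singlet and gives the lower bound in eq. (3).

For the upper bound, apply $\exp(2\pi iS^z_a/N)$ to $\psi$ at one site $a$. This unitary is traceless, so the new vector has no singlet component. Its energy exceeds $E$ by at most $J_*\|\sum_{e\ni a}P_e\|$. Since $\|P_eP_f\|=1/N$ for distinct bonds at $a$, this norm is at most $1+z/N$.

Finally take case (P) with $\delta=1$. The $n$ states with a single label $-$ and all other labels $+$ have $\mathcal E=4J/N$. Every other state $t\neq\Omega$ has $\mathcal E\ge6J/N$. This is clear if it has loose sites or two labels $-$. Otherwise some plaquette has two adjacent sites paired along links. Their partners lie in two different plaquettes, since the same plaquette would produce an extra 4-cycle. Three plaquettes are then not closed, and eq. (4) applies.

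The $n$ discs (13) centered at $4J/N$ are thus disjoint from all the others, and contain at most $n$ excitation energies of $\mathcal H$. At $\theta=0$ they contain $n$, obtained by putting one plaquette in its antisymmetric resonating state. By continuity they contain $n$ at $\theta=1$. These levels come from $V_0$ and are singlets. This completes the proof of Theorem 1.

Next we read off the origin of the gap on the CaV₄O₉ lattice. At $J'=J$ the ground state is joined to the product of plaquette singlets by a uniformly gapped path. The lowest excitation energy is, to leading order, the splitting $4J/N$ between the two resonating states of one plaquette.

Let $\bar P$ be the mean singlet weight $\langle P_e\rangle$ on the $2n$ links. For $J'\le J$, the variational principle gives

$$
2n\bar P\,\frac{J}{2N}\le E(J')-E\Big(J'+\frac{J}{2N}\Big)=O(nJN^{-4/3}),
$$

where we used eq. (12) with $\delta=1/2$. Thus $\bar P=O(N^{-1/3})$. In the same way, comparing $J'/J=1+2/N$ with $1+3/(2N)$ and using the concavity of $E(J')$ gives $\bar P=1-O(N^{-1/3})$ for all $J'\ge J(1+2/N)$.

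With the smallest $\delta$ allowed by eq. (2), cases (P) and (D) cover every ratio outside the window

$$
\big|J'/J-1-1/N\big|<(5120z/N)^{3/2}. \tag{14}
$$

The point $J'=J$ lies strictly on the plaquette side, as the energy comparison in ref. [1] suggested. Any intermediate phase of the kinds discussed in ref. [6] is confined to this window.

We now return to $S=1/2$ and consider the effect of frustration. Add Heisenberg exchange $J_2$ on the plaquette diagonals and $J_2'$ on the second-neighbor bonds between plaquettes.

**Theorem 2.** *For each $r\in[1,8/5)$ there are $\kappa,\beta>0$ with the following property. If*

$$
0\le J'\le rJ,\qquad|J_2'-J'/2|\le\beta J,\qquad J_2\le-\kappa J,
$$

*then on all large tori of $L\times L$ plaquettes with $L$ even, the $S=1/2$ Heisenberg model has a unique ground state and a gap bounded below independently of $L$.*

This region contains both decoupled plaquettes and the point $J'=J$. As in ref. [9], the idea is to couple the plaquettes through their total spins.

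Let $\mathbf M_p$ be the total spin of plaquette $p$, and let $\nu_p\in\{0,1,2\}$ be the number of its diagonals that are singlets. Up to a constant, the terms inside the plaquettes sum to

$$
\mathcal H_0=\sum_p\Big[\frac J2\mathbf M_p^2+K\nu_p\Big],\qquad K=J-J_2 .
$$

Each summand has the resonating singlet as its unique ground state, with gap $J$.

A link $(a,c)$ between plaquettes $p$ and $q$ is accompanied by exactly two $J_2'$ bonds, $(b,c)$ and $(a,d)$. Here $b$ is a neighbor of $a$ in $p$, and $d$ is a neighbor of $c$ in $q$. At $J_2'=J'/2$ the coupling between the two plaquettes is

$$
v=\frac{J'}2\big[(\mathbf S_a+\mathbf S_b)\cdot\mathbf S_c+\mathbf S_a\cdot(\mathbf S_c+\mathbf S_d)\big].
$$

Let $\mathbf D_i$ be the total spin of the diagonal containing site $i$. Replacing each $\mathbf S_i$ by $\mathbf D_i/2$ turns $v$ into

$$
\bar v=\frac{J'}8\big[\mathbf M_p\cdot\mathbf D_c+\mathbf D_a\cdot\mathbf M_q\big],\qquad
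\sum_{\rm links}\bar v=\frac{J'}8\sum_p\mathbf M_p\cdot\mathbf T_p ,
$$

where $\mathbf T_p$ is the sum of four diagonal spins, one from each neighboring plaquette. Its length is at most 4. Addition of angular momenta shows that, at plaquette spin $M$, the eigenvalues of $\mathbf M_p\cdot\mathbf T_p$ have modulus at most $5M\le\frac52M(M+1)$. Hence

$$
\pm\frac{J'}8\mathbf M_p\cdot\mathbf T_p\le\frac{5J'}{8J}\cdot\frac J2\mathbf M_p^2 . \tag{15}
$$

In the limit $K\to\infty$ all diagonals are triplets and $v$ reduces to $\bar v$. The product of plaquette singlets is then the exact ground state for $J'<8J/5$, with gap at least $J-5J'/8$. At $J'=J$ this bound is $3J/8$.

For finite $K$ we use a local Schrieffer–Wolff transformation [16]. Write $v=\sum_jv^{(j)}$, where $v^{(j)}$ changes $\nu_p+\nu_q$ by $j$. The operator $A=\sum_{j\ne0}v^{(j)}/(jK)$ is anti-Hermitian, has norm $O(J/K)$, and satisfies

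$$
[A,K(\nu_p+\nu_q)]=-\sum_{j\ne0}v^{(j)} .
$$

Divide the links into four classes such that no two links in a class touch the same plaquette. Conjugate the Hamiltonian by $\prod e^A$ for each class in turn. Each step cancels the terms with $j\neq0$ in its class, and changes every other local term by $O(J^2/K)$. The result is

$$
\mathcal H_0+\sum_{\rm links}v^{(0)}+\sum_x\psi_x,\qquad
\|\psi_x\|=O\big(J^2/K+|J_2'-J'/2|\big).
$$

Here $x$ labels blocks of $2\times2$ plaquettes, and the $\psi_x$ are translates of one operator whose range does not depend on the couplings.

The difference $v^{(0)}-\bar v$ commutes with $\nu_p+\nu_q$ and vanishes on its kernel. It therefore lies between $\pm O(J)(\nu_p+\nu_q)$. Together with eq. (15), this shows that for large $K$ we can write $\sum v^{(0)}=\sum_x\phi_x$ with

$$
\pm\sum_{x\in I}\phi_x\le\alpha\mathcal H_0\quad\text{for every set } I,\qquad\alpha=5r/8<1. \tag{16}
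$$

We now apply Yarotsky's theorem (Theorem 2 of ref. [8] and the remark following it), in the following special case. Let $\mathcal H_0$ be a sum of identical on-site terms on $\mathbb Z^2$, each with a unique zero-energy ground state and gap at least $J$. Let $\sum_x(\phi_x+\psi_x)$ be a translation-invariant perturbation of finite range satisfying eq. (16) with $\alpha<1$. If $\|\psi_x\|/J$ is below a constant depending only on $\alpha$ and the range, then the ground state on square tori is unique and has a size-independent gap.

The constant does not depend on the norm of the on-site terms, and hence not on $K$. Taking $\kappa$ large and $\beta$ small proves Theorem 2.

Katoh and Imada also examined a one-dimensional chain of plaquettes, and proposed that their mechanism extends to a class of lattices. Case (P) of Theorem 1 uses neither periodicity nor dimension. With all edges equal, it applies to their chain, to the square-hexagon-dodecagon lattice, and to every bipartite lattice of bounded degree whose 4-cycles are disjoint and cover the sites. It thus proves their proposal for this class at large $N$.

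In summary, we have established a gap of plaquette origin at $J'=J$ on the CaV₄O₉ lattice in two settings. At large $N$ we have also determined the spin gap and the singlet gap to leading order, and confined the change from plaquettes to dimers to the window (14). These results have clear limits. The value of $N$ required by eq. (2) is very large, about $4\times10^{12}$ for $z=3$, and we do not resolve the interior of the window. Theorem 2 needs a strong ferromagnetic diagonal exchange, so it does not describe the compound itself. A proof for $S=1/2$ at $J'=J$ with purely antiferromagnetic first- and second-neighbor exchange remains open.
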